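\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\GG}{\mathcal{G}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\mE}{\mathscr{E}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\ho}{Hom}

\begin{document}
\title[Expected Dimensions, One Section at a Time]{Expected Dimensions of Rank Two Brill-Noether Loci, One Section at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Zhang's lower bound for the dimension of rank two Brill-Noether loci with fixed special determinant on a Petri curve. The sections are adjoined one by one, and each step is an application of Krull's height theorem. No symplectic forms or isotropic Grassmannians are involved. The same argument proves the bound of Bertram, Feinberg and Mukai. Combining the result with a theorem of Osserman, we also obtain the rank two case of a conjecture of Grzegorczyk and Newstead on Petri curves.
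\end{abstract}
\maketitle

\section{Introduction}
A basic problem of higher-rank Brill-Noether theory is to count the parameters on which a vector bundle with a prescribed number of sections depends. Let $C$ be a smooth projective curve of genus $g$ with canonical bundle $\omega$, and let $L$ be a line bundle of degree $d$ on $C$. Write $\GG(2,L,k)$ for the stack of pairs $(E,V)$, where $E$ has rank two and determinant $L$, and $V\subset H^0(E)$ has dimension $k$. The usual determinantal count bounds the dimension of its components from below by
$$\rho_L(k):=3g-3-k(k-d+2g-2).$$
For special $L$ this count can be improved. Bertram and Feinberg \cite{BF} and Mukai \cite{Muk} showed that one may add $\binom k2$ when $L=\omega$. Osserman extended this to every special $L$, and also proved the following.

\begin{thm}[{\cite[Theorem 1.3]{Ofix}}]\label{oss}
If $h^1(L)\ge2$, then all irreducible components of $\GG(2,L,k)$ have dimension at least $\rho_L(k)+2\binom k2$.
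\end{thm}

Larger multiples of $\binom k2$ require further hypotheses. Let $\GG^{\mathrm{gg}}(2,L,k)$ be the open substack on which $V$ generates $E$ at the generic point of $C$. Recall that $C$ is a \emph{Petri curve} if the Petri map
\begin{equation}\label{petri}
\ho(L,\omega)\ot H^0(L)\longrightarrow H^0(\omega),\qquad \phi\ot\sigma\longmapsto\phi(\sigma),
\end{equation}
is injective for every line bundle $L$. The purpose of this note is to give a simpler proof of the main theorem of \cite{Zh}.

\begin{thm}[{Zhang, \cite[Theorem 1.3]{Zh}}]\label{main}
Suppose that $C$ is a Petri curve, or just that \eqref{petri} is injective for the given $L$. If $h^1(L)\ge m$, then all irreducible components of $\GG^{\mathrm{gg}}(2,L,k)$ have dimension at least
$$\rho_L(k)+m\binom k2.$$
\end{thm}

In \cite{Zh} the first term is written $\rho(2,d,k,g)-g$. This equals $\rho_L(k)$ with the definition of $\rho$ in \cite{Ofix}, and is smaller by $g$ with the definition displayed in \cite{Zh}. We prove the larger bound.

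The only earlier proof we know is Zhang's, which works in the framework of \cite{Ofix,Osp}. Residues define $m$ symplectic forms on $H^0(E(D)/E(-D))$, for a suitable divisor $D$. One computes the tangent space to the scheme of subspaces isotropic for all the forms, and converts smoothness of that scheme at $V$ into a condition on a multiplication map. The Petri hypothesis verifies this condition. A codimension estimate for intersections of isotropic subbundles \cite[Proposition 2.4]{Osp} then gives the bound.

Our proof is an induction on the number of sections. Once $s_1,\dots,s_j$ have been chosen, wedging with them maps the varying bundle $E$ to the \emph{fixed} bundle $L^{\oplus j}$. This map is onto on $H^1$, which makes $j\,h^1(L)$ of the linear equations for the next section redundant. The total gain is
$$\bigl(0+1+\dots+(k-1)\bigr)h^1(L)=\binom k2h^1(L).$$
The tools are cohomology and base change, Serre duality and Krull's height theorem. Since Krull's theorem holds on singular schemes, we never need to examine a tangent space.

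One step of the earlier proof is retained. The surjectivity on $H^1$ (Lemma \ref{onto}) is the Serre dual of \cite[Proposition 4.3]{Zh}, and the few lines proving it, which we give in full, are Zhang's argument. Proposition \ref{step} takes the place of all the other steps. It is an elementary instance of the semiregularity principle that obstructions lying in the kernel of a known map impose fewer conditions (compare \cite{Bl}). For $k=2$, pairs with a chosen basis were counted in stages, by means of extensions, in \cite[Section 4]{Osp}, following Teixidor i Bigas. Direct counts for $k\le3$ also appear in \cite[Section 3]{GN}.

Theorem \ref{main} is proved in Section \ref{app}. We then draw a consequence for coherent systems, which is the only place where Theorem \ref{oss} is used. Section \ref{non} shows that the Petri hypothesis cannot be omitted.

\section{Notation and Conventions}\label{notation}
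The base field $K$ has arbitrary characteristic. Dimensions and the injectivity of \eqref{petri} are unaffected by field extension, so we take $K$ algebraically closed. Schemes are of finite type over $K$, and points are $K$-points. We write $\dim_xS=\dim\mO_{S,x}$; this is the largest dimension of a component of $S$ through $x$.

As in \cite[Section 2]{Ofix}, a bundle with determinant $L$ comes with an isomorphism $\det E\cong L$. Thus $s\wedge t$ is a section of $L$ whenever $s,t$ are sections of $E$. The stack $\MM$ of rank two bundles with determinant $L$ is smooth of dimension $3g-3$. Dimensions of stacks are computed on charts: if $f:S\to\mathcal X$ is smooth of relative dimension $e$, then $\dim_{f(x)}\mathcal X=\dim_xS-e$.

\begin{defn}
Let $\mE$ be a vector bundle on $C\times S$. Its \emph{scheme of sections} $\Sigma(\mE)$ is the $S$-scheme representing $T\mapsto H^0(C\times T,\mE_T)$, where a subscript denotes pull-back. Its points are the pairs $(y,t)$ with $y\in S$ and $t\in H^0(\mE_y)$.
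\end{defn}

We recall the standard construction. Let $p:C\times S\to S$ be the projection, and choose an effective divisor $D$ on $C$ with $H^1(\mE_y(D))=0$ for all $y\in S$. Then
$$A=p_*\mE(D)\qquad\text{and}\qquad B=p_*(\mE(D)/\mE)$$
are vector bundles whose formation commutes with base change, and their ranks $a$ and $b$ satisfy $a-b=\chi(\mE_y)$. There is an exact sequence
\begin{equation}\label{seq}
0\longrightarrow p_*\mE\longrightarrow A\xrightarrow{\ \gamma\ }B\xrightarrow{\ \delta\ }R^1p_*\mE\longrightarrow0,
\end{equation}
and likewise for each $\mE_T$. Hence $\Sigma(\mE)$ is the closed subscheme of the total space of $A$ defined by $\gamma(v)=0$. Locally this is a system of $b$ equations.

\section{Adjoining One Section}
A map from $\mE$ to a constant family allows us to discard some of these equations. In the following statement $S$ may be singular, reducible or non-reduced.

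\begin{prop}\label{step}
Let $\mE$ be a vector bundle on $C\times S$, let $F$ be a vector bundle on $C$, and let $u:\mE\to F_S$ be a homomorphism. Suppose that $H^1(\mE_x)\to H^1(F)$ is surjective for some point $x\in S$. Then at every point $z\in\Sigma(\mE)$ over $x$,
$$\dim_z\Sigma(\mE)\ \ge\ \dim_xS+\chi(\mE_x)+h^1(F).$$
\end{prop}

\begin{proof}
Consider the map of vector bundles
$$\beta:\ B\xrightarrow{\ \delta\ }R^1p_*\mE\xrightarrow{\ R^1p_*u\ }R^1p_*F_S=H^1(F)\ot\mO_S.$$
By naturality of the connecting homomorphism, its fiber at $x$ is the composite of the two surjections $B|_x\to H^1(\mE_x)\to H^1(F)$. After shrinking $S$ around $x$, we may therefore assume that $\beta$ is surjective. Its kernel is then a subbundle $B'\subset B$ of rank $b-h^1(F)$.

Since $\delta\gamma=0$ by \eqref{seq}, the map $\gamma$ takes values in $B'$. So $\Sigma(\mE)$ is locally defined by $b-h^1(F)$ equations in the total space of $A$. That space has dimension $\dim_xS+a$ at $z$, and by Krull's theorem each equation lowers the local dimension by at most one. As $a-b=\chi(\mE_x)$, the inequality follows.
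\end{proof}

\section{Application to Bundles with Special Determinant}\label{app}
The maps to which we apply Proposition \ref{step} are given by wedge products.

\begin{lem}\label{onto}
Assume that \eqref{petri} is injective. Let $E$ be a rank two bundle with determinant $L$ which is generically generated by its global sections, and let $s_1,\dots,s_j\in H^0(E)$ be linearly independent. Then
$$E\longrightarrow L^{\oplus j},\qquad t\longmapsto(s_1\wedge t,\dots,s_j\wedge t)$$
induces a surjection on $H^1$.
\end{lem}

\begin{proof}
Let $W$ be the span of the $s_i$. Using this basis of $W$, identify $\ho(L^{\oplus j},\omega)$ with $\ho(L,\omega)\ot W$. By Serre duality we must show that
$$\ho(L,\omega)\ot W\longrightarrow\ho(E,\omega),\qquad\phi\ot w\longmapsto\phi(w\wedge\cdot\,)$$
is injective. Let $\sum\phi_i\ot w_i$ be in the kernel, with the $\phi_i$ linearly independent. For every $t\in H^0(E)$, the Petri map kills $\sum\phi_i\ot(w_i\wedge t)$, so $w_i\wedge t=0$ for all $i$. The sections $t$ span the generic fiber of $E$, on which $\wedge$ is non-degenerate. Hence all $w_i$ vanish.
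\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may take $m=h^1(L)$. Every component has a point lying on no other component, so it suffices to bound the local dimension at each point $(E,V)$ of $\GG^{\mathrm{gg}}(2,L,k)$. Fix a basis $s_1,\dots,s_k$ of $V$, and put $\chi=\chi(E)=d-2g+2$.

Choose a smooth chart $S_0\to\MM$, of relative dimension $e$, with a point $x_0$ mapping to $E$. Then $\dim_{x_0}S_0=3g-3+e$. Let $\mE$ be the corresponding bundle on $C\times S_0$, and define inductively
$$S_{j+1}=\Sigma(\mE_{S_j}).$$
Thus $S_j$ parametrizes tuples $(y,t_1,\dots,t_j)$ with $y\in S_0$ and $t_i\in H^0(\mE_y)$. For $j\le k$ it contains the point $x_j=(x_0,s_1,\dots,s_j)$.

On $C\times S_j$, wedging with the $j$ tautological sections defines a homomorphism
$$u_j:\mE_{S_j}\longrightarrow(L^{\oplus j})_{S_j}.$$
At $x_j$ it is surjective on $H^1$, by Lemma \ref{onto}. Proposition \ref{step} gives
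$$\dim_{x_{j+1}}S_{j+1}\ge\dim_{x_j}S_j+\chi+jm\qquad(0\le j<k),$$
and adding these inequalities yields
$$\dim_{x_k}S_k\ge3g-3+e+k\chi+m\binom k2.$$

The open subscheme of $S_k$ where $t_1,\dots,t_k$ are linearly independent contains $x_k$. It is the $\mathrm{GL}_k$-torsor of bases of the tautological space of sections over $S_0\times_\MM\GG(2,L,k)$, so it is smooth of relative dimension $e+k^2$ over $\GG(2,L,k)$. Therefore
\[
\dim_{(E,V)}\GG(2,L,k)\ge3g-3+k\chi-k^2+m\binom k2=\rho_L(k)+m\binom k2.\qedhere
\]
\end{proof}

\begin{rem}\label{easy}
The hypotheses on $C$ and $(E,V)$ served only to make $u_0,\dots,u_{k-1}$ surjective on $H^1$. This is automatic if $h^1(L)\le1$ or $k\le2$. Indeed, every element of $\ho(L,\omega)\ot W$ is then of the form $\phi\ot w$, and $\phi(w\wedge\cdot\,)\ne0$ when $\phi$ and $w$ are non-zero. In these cases the bound holds on all of $\GG(2,L,k)$, for any curve, as in \cite{Ofix,Osp}. For $L=\omega$ it is the Bertram-Feinberg-Mukai bound $3g-3-\binom{k+1}2$.
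\end{rem}

Generic generation can be traded for a stability condition. The next statement removes the numerical assumption from \cite[Corollary 4.4]{Zh}.

\begin{cor}\label{stable}
Let $C$ be a Petri curve and $(E,V)$ a point of $\GG(2,L,k)$. Suppose that no line subbundle $N\subset E$ of degree greater than $d/2$ has $V\subset H^0(N)$, as is the case when $E$ is semistable. Then
$$\dim_{(E,V)}\GG(2,L,k)\ge\rho_L(k)+h^1(L)\binom k2.$$
\end{cor}

\begin{proof}
By Remark \ref{easy} and Theorem \ref{oss}, we may assume $k\ge3$ and $h^1(L)\ge3$. By Theorem \ref{main}, it is enough to show that $V$ generically generates $E$. If it does not, then $V\subset H^0(N)$ for a line subbundle $N$.

On a Petri curve, a line bundle $P$ with $h^0(P)\ge3$ satisfies $3h^1(P)\le g$, so $\deg P\ge2g/3+2$ by Riemann-Roch. Applying this to $N$ and to $\omega\ot L^{-1}$ gives
$$2\deg N+(2g-2-d)\ge2g+6.$$
Hence $\deg N>d/2$, contrary to the hypothesis.
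\end{proof}

Over $\mathbb C$, Grzegorczyk and Newstead \cite[Conjecture 2.3]{GN} conjectured a lower bound for the components of the moduli space $G(\alpha;r,L,k)$ of $\alpha$-stable coherent systems, where $\alpha>0$. For $r=2$ their bound is $\rho_L(k)+h^1(L)\binom k2$. If $(E,V)$ is $\alpha$-stable and $V\subset H^0(N)$, then $\deg N+\alpha k<(d+\alpha k)/2$, so Corollary \ref{stable} applies. The $\alpha$-stable locus of $\GG(2,L,k)$ is open and has finite automorphism groups, so it has the same local dimensions as $G(\alpha;2,L,k)$. Thus the conjecture holds in rank two on Petri curves for every $\alpha>0$. The case of large $\alpha$ was noted in \cite{Zh}.

\section{A Non-example on Hyperelliptic Curves}\label{non}
We close by checking that generic generation alone does not imply the bound.

\begin{lem}
Let $C$ be hyperelliptic of genus $g\ge10$, let $H$ be the line bundle of its $g^1_2$, and put $L=H^{\ot2}$. Then $\GG^{\mathrm{gg}}(2,L,4)$ has a component of dimension less than $\rho_L(4)+h^1(L)\binom42$.
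\end{lem}

\begin{proof}
Here $d=4$, $h^0(L)=3$ and $h^1(L)=g-2$, so the number in the statement is $g-7\ge3$. Let $\mathcal U$ be the open substack on which $V$ generates $E$ everywhere. It is non-empty, since it contains $H\oplus H$ with its full space of sections.

A point of $\mathcal U$ together with a basis $s_1,\dots,s_4$ of $V$ is a rank two quotient of $\mO_C^{\oplus4}$ with determinant $L$. It is determined up to unique isomorphism by its six Pl\"ucker coordinates $s_i\wedge s_j\in H^0(L)$. Hence $\dim\mathcal U\le6\cdot3-\dim\mathrm{GL}_4=2$.
\end{proof}

\end{document}
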